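\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{condition}{Condition $\beta$}
\newcommand{\T}{\mathbb T}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}\newcommand{\cD}{\mathcal D}\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}\newcommand{\TV}{\mathrm{TV}}\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asymptotic equivalence for McKean--Vlasov particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study, in Le Cam's sense, the experiment of observing $n$ weakly interacting diffusions on $\T^d$ with an unknown Lipschitz interaction potential $W$. It is globally asymptotically equivalent to observing the McKean--Vlasov equation with a conservative noise of size $n^{-1/2}$, a spectral Dean--Kawasaki equation, if and only if the parameter set is relatively compact in $H^1$. Uniformly consistent estimation is possible exactly when, in addition, the mean-field density determines $W$. In that case one particle system is equivalent to two independent smaller ones and, after a pilot step with $o(n)$ particles, to a linear deconvolution problem in Gaussian white noise. No further smoothness of $W$ is needed in any dimension. We also answer a question of Nickl, Pavliotis and Ray: their regression model with $N$ measurements can be simulated from the particles for $N$ up to the order of $n$, but no choice of $N$ makes the two equivalent.
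\end{abstract}

\maketitle

\section{Introduction}

The density $\rho=\rho_W$ of a large population of diffusing particles with interaction potential $W$ obeys the \emph{McKean--Vlasov equation}
\begin{equation}\label{pde}
\partial_t\rho=\Delta\rho+\nabla\cdot(\rho\,\nabla W*\rho),\qquad \rho(0,\cdot)=\phi,
\end{equation}
which we pose on $\cX=[0,T]\times\T^d$. Nickl, Pavliotis and Ray \cite{NPR} showed that Bayesian methods recover $W$ at polynomial rates from the regression data
\begin{equation}\label{reg}
Y_i=\rho_W(t_i,x_i)+\eps_i,\qquad \eps_i\sim^{iid}N(0,1),\quad (t_i,x_i)\sim^{iid}\mathrm{Unif}(\cX),\quad i\le N,
\end{equation}
and Castre and Nickl \cite{CN} added computational guarantees. The model \eqref{reg} is a proxy. The physical system behind it is
\begin{equation}\label{ips}
dX^i_t=-\frac1n\sum_{j\ne i}\nabla W(X^i_t-X^j_t)\,dt+\sqrt2\,dB^i_t,\qquad X^i_0\sim^{iid}\phi,\quad i\le n,
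\end{equation}
and \cite{NPR} raise the problem of justifying the passage from \eqref{ips} to \eqref{reg} by a bound on the one-sided Le Cam distance. Underneath lies a more basic question. \emph{Which macroscopic experiment contains the same information about $W$ as the particles do?} This article answers both.

Propagation of chaos does not settle the matter. It describes a few particles at a time, whereas the statistician uses all of them. Independent copies of the limiting diffusion have a different Fisher information, even in parametric models \cite{HP}. The fluctuations of the particles also carry information that is absent from $\rho_W$, as we shall see. Finally, a subset of the particles does not evolve autonomously, so the sample splitting on which global equivalence proofs usually rest \cite{Nu} is not available.

The closest earlier result is the local asymptotic normality of \eqref{ips} for finite-dimensional parameters, due to Della Maestra and Hoffmann \cite{DH23}. Nonparametric estimators are studied in \cite{DH22,BPZ,ABPPZ}, and identifiability in \cite{LL}, but we know of no nonparametric equivalence theorem for \eqref{ips}. Such theorems exist for regression \cite{BL,Re}, density estimation \cite{Nu} and ergodic diffusions \cite{DR}. The multivariate ones require smoothness that grows with $d$, and for regression this cannot be avoided \cite{BZ}. In a separate line of work, regularised versions of the equation of Dean and Kawasaki \cite{De,Ka} are shown to approximate particle systems in weak error, for a given smooth potential \cite{CF,CFIR,DJP}. A statistical comparison needs something different, namely a map between the models that is accurate in total variation and does not use $W$.

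We first show that \eqref{ips} is globally equivalent to a spectral Dean--Kawasaki equation exactly when the class of potentials is relatively compact in $H^1$ (Theorem \ref{thm:dk}). No identifiability is required. We then bound, for every $n$, the distance to a linear Gaussian deconvolution model (Theorem \ref{thm:local}), and make this approximation global on every class on which $\nabla W$ can be estimated uniformly consistently (Theorem \ref{thm:global}). The comparison with \eqref{reg} is Theorem \ref{thm:reg}.

Two ideas drive the proofs. The first is to identify vector fields sampled at the particle positions with fields on $\T^d$, at each instant, by an exact isometry. Brownian noise is then mapped to exactly Gaussian noise, and only drifts have to be compared. This develops the isometric approach of Rei\ss\ \cite{Re} to regression. Our isometry is built from a weighted operator square root, and it is Lipschitz for a norm in which empirical measures converge at rate $n^{-1/2}$ in every dimension (Lemma \ref{lem:sqrt}). The second idea is that the velocity field $\nabla W*\rho_W$ inherits the regularity of $\phi$, however rough $W$ is. Together they yield an explicit Gaussian shift $\tilde\cG_n(W_0)$ whose Le Cam distance to the particle experiment $\cE_n$ satisfies
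\[
\Delta_\Theta\big(\cE_n,\tilde\cG_n(W_0)\big)\lesssim\sup_{W\in\Theta}\|\nabla W-\nabla W_0\|_{L^2}+n^{-1/2}.
\]
No power of $n$ multiplies the radius of $\Theta$. An arbitrarily slow localisation therefore suffices, and this is why the conditions on $\Theta$ below are necessary as well as sufficient.

\section{Main results}

\subsection{Notation}

We write $\|\cdot\|$ and $\|\cdot\|_\cX$ for the norms of $L^2(\T^d)$ and $L^2(\cX)$. For $k\in\Z^d$ let $e_k(x)=e^{2\pi ik\cdot x}$ and $\lambda_k=4\pi^2|k|^2$. The Fourier coefficients of a measure $\sigma$ are $\hat\sigma(k)=\langle e_{-k},\sigma\rangle$. For a positive sequence $w$, and for time-dependent $\sigma$, put
\[
\|\sigma\|_w^2=\sum_kw_k|\hat\sigma(k)|^2,\qquad \|\sigma\|_*^2=\sup_k\int_0^T|\hat\sigma_t(k)|^2dt .
\]
For a finite symmetric $\Lambda\subset\Z^d$, $E_\Lambda$ is the space of real trigonometric polynomials with frequencies in $\Lambda$, and $P_\Lambda$ is the projection onto it. When $\Lambda=\{|k|\le L\}$ we use the subscript $L$.

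Our parameter sets $\Theta$ are subsets of
\[
\cW_M=\Big\{W:\T^d\to\R\text{ Lipschitz},\ \int W=0,\ \|\nabla W\|_\infty\le M\Big\},
\]
with the $H^1$-metric $\|\nabla W-\nabla W'\|$. We write $K=-\nabla W$, $K_0=-\nabla W_0$, and so on. The law $\PP^n_W$ of \eqref{ips} on $[0,T]$ is well defined by Girsanov's theorem, and $\mu_t=n^{-1}\sum_i\delta_{X^i_t}$ is the empirical measure. The experiments generated by \eqref{ips} and \eqref{reg} are $\cE_n$ and $\cR_N$.

For experiments $\cE=(P_W)$ and $\mathcal F=(Q_W)$, the deficiency is $\delta_\Theta(\cE,\mathcal F)=\inf_{\mathsf T}\sup_{W\in\Theta}\TV(\mathsf TP_W,Q_W)$. Here $\mathsf T$ runs over Markov kernels, and $\TV$ is the largest difference of probabilities. The Le Cam distance $\Delta_\Theta$ is the larger of the two deficiencies. If it tends to zero, every procedure in one experiment has a counterpart in the other with asymptotically the same risk for all bounded losses \cite{LC}.

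The following hypothesis is in force throughout.

\begin{condition}
The probability density $\phi$ is known, strictly positive, and lies in $H^\beta(\T^d)$ for some $\beta>d/2$.
\end{condition}

We fix an even sequence $a=(a_k)_{k\in\Z^d}$ such that, for some $p,\eta>0$,
\begin{equation}\label{weight}
|\hat\phi(k)|\lesssim a_k,\qquad (a*a)_k\lesssim a_k,\qquad a_k\gtrsim(1+|k|)^{-p},\qquad\sum_k(1+|k|)^\eta a_k<\infty .
\end{equation}
If $\beta>d$, one may take $a_k=(1+|k|)^{-\beta}$. In general, let $0<\eta<\min(1,\beta-d/2)$, let $b_k\propto|\hat\phi(k)|+(1+|k|)^{-d-1}$ be normalised by $\sum_k(1+|k|)^\eta b_k=1$, and take $a=\sum_{j\ge1}j^{-2}b^{*j}$. Unless stated otherwise, constants depend only on $d,T,M,\beta,\phi$ and $a$.

\subsection{Equivalence with the fluctuating McKean--Vlasov equation}

Let $\eps_n=n^{-1/2}\log n$ and $\Lambda=\Lambda_n=\{k:a_k\ge\eps_n\}\cup\{0\}$. This set has $o(\sqrt n)$ elements, and it is a ball if $a$ is a power weight. With $\xi$ a cylindrical Brownian motion on $L^2(\T^d;\R^d)$, consider the diffusion in $E_\Lambda$ given by
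\begin{equation}\label{dk}
d\nu_t=\big[\Delta\nu_t+\nabla\cdot P_\Lambda(\nu_t\nabla W*\nu_t)\big]dt+\sqrt{2/n}\;\nabla\cdot P_\Lambda(\sqrt{\nu_t}\,d\xi_t).
\end{equation}
It starts from the projection onto $E_\Lambda$ of the empirical measure of $n$ independent draws from $\phi$, and it is stopped at $\zeta=T\wedge\inf\{t:\min\nu_t\le0\}$. The covariance form $(2/n)\int\nabla f\cdot\nabla g\,\nu$ is linear in $\nu$, and it is positive definite modulo constants for every probability density $\nu\in E_\Lambda$. Hence \eqref{dk} has a unique solution in law. Let $\cD_n$ be the experiment of observing $(\nu_{t\wedge\zeta})_{t\le T}$.

\begin{theorem}\label{thm:dk}
Let $\Theta\subset\cW_M$. Then $\Delta_\Theta(\cE_n,\cD_n)\to0$ if and only if $\Theta$ is relatively compact in $H^1(\T^d)$. Moreover, there are $C,\kappa>0$ such that for all $\Theta$ and $n\ge2$,
\[
\Delta_\Theta(\cE_n,\cD_n)\le Cn^{-\kappa}+C\sup_{W\in\Theta}\big\|(\Id-P_{n^\kappa})\nabla W\big\| .
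\]
\end{theorem}

Thus $n$ labelled trajectories are worth exactly as much as one noisy macroscopic density with $o(\sqrt n)$ degrees of freedom. The map from the particles to \eqref{dk} is an explicit filter, see \eqref{filter}. Some regularisation is unavoidable, since the untruncated equation is solved only by empirical measures \cite{KLR}. One also cannot replace $\sqrt{\nu_t}$ by $\sqrt{\rho_W}$, for the quadratic variation would then disclose the low modes of $\rho_W$ without error.

\subsection{Equivalence with Gaussian white noise}

For $W_0\in\cW_M$ with density $\rho_0=\rho_{W_0}$, let $\cG_n(W_0)$ be the experiment of observing
\begin{equation}\label{gwn}
dY_t=\sqrt{\rho_0(t)}\;\nabla W*\rho_0(t)\,dt+\sqrt{2/n}\,d\xi_t,\qquad t\le T .
\end{equation}
This is a Gaussian shift that is \emph{linear} in $W$.

\begin{theorem}\label{thm:local}
For all $n\ge2$, $W_0\in\cW_M$ and $\Theta\subset\cW_M$,
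\[
\Delta_\Theta\big(\cE_n,\cG_n(W_0)\big)\le Cn^{-1/2}+C\sup_{W\in\Theta}\|\nabla W-\nabla W_0\|\,\big(1+\sqrt n\,\|\rho_W-\rho_0\|_*\big).
\]
\end{theorem}

The norm $\|\cdot\|_*$ is so weak that $\rho_W$ can be estimated in it at rate $n^{-1/2}$ (Lemma \ref{lem:est}). This leads to a global statement. If $\bar W_m$ is an estimator in $\cE_m$, let $\cE_m\ltimes\cG_n(\bar W_m)$ be the experiment in which one observes a system of $m$ particles and then \eqref{gwn} with $W_0=\bar W_m$.

\begin{theorem}\label{thm:global}
For a closed set $\Theta\subset\cW_M$ the following are equivalent.
\begin{itemize}
\item[(i)] $\Theta$ is compact and $W\mapsto\rho_W$ is injective on $\Theta$.
\item[(ii)] There are estimators with $\sup_{W\in\Theta}\PP^n_W(\|\nabla\bar W_n-\nabla W\|>r)\to0$ for every $r>0$.
\item[(iii)] $\Delta_\Theta(\cE_{m+n},\cE_m\otimes\cE_n)\to0$ as $\min(m,n)\to\infty$.
\end{itemize}
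If they hold, there are $\Theta$-valued estimators $\bar W_m$ and numbers $r_m\to0$ such that
\begin{equation}\label{twostage}
\Delta_\Theta\big(\cE_{m+n},\,\cE_m\ltimes\cG_n(\bar W_m)\big)\to0
\end{equation}
whenever $m,n\to\infty$ and $r_m^2\,n/m\to0$. In particular, \eqref{twostage} holds for some $m=o(n)$.
\end{theorem}

Statement (iii) is a statistical form of propagation of chaos. It says that a single interacting system may be split into independent samples.

\begin{example}[Sobolev balls]\label{ex}
Let $\Theta=\{W\in\cW_M:\|W\|_{H^{1+\alpha}}\le M\}$ with any $\alpha>0$. For $\alpha<1/2$ this allows forces with jumps, as in bounded confidence models. Theorem \ref{thm:dk} holds with a polynomial rate. The conditions of Theorem \ref{thm:global} hold \emph{if and only if $\hat\phi(k)\ne0$ for all $k$}. Indeed, by Lemma \ref{lem:pde}(c) at $t=0$, the equality $\rho_W=\rho_{W'}$ forces $(\hat W-\hat W')\hat\phi=0$. Conversely, if $\hat\phi(k)=0$, then every multiple of $\cos(2\pi k\cdot x)$ has the density $e^{t\Delta}\phi$. For comparison, recovery of $W$ in \cite{NPR} requires $\alpha>1+d/2$, $\beta\ge d+3$ and a polynomial lower bound on $|\hat\phi|$.
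\end{example}

\begin{example}[Equilibrium]
If $\phi=1$, then $\rho_W=1$ for all $W$, and both \eqref{reg} and \eqref{gwn} are uninformative. The particles are not: by Lemma \ref{lem:sep}, the laws $\PP^n_W$ and $\PP^n_{W'}$ stay apart whenever $W\ne W'$. Theorem \ref{thm:dk} shows that \eqref{dk} retains all of this information.
\end{example}

\subsection{The regression model}

\begin{theorem}\label{thm:reg}
(a) Suppose also that $\beta>d-1$. There are $c,C,\kappa>0$ such that for all $N\le cn$, $W_0\in\cW_M$ and $\Theta\subset\cW_M$,
\begin{equation}\label{regbound}
\delta_\Theta(\cE_n,\cR_N)\le C\sqrt{N/n}\,\sup_{W\in\Theta}\|\nabla W-\nabla W_0\|+Cn^{-\kappa}.
\end{equation}
In particular, $\delta_{\cW_M}(\cE_n,\cR_N)\to0$ if $N=o(n)$. If $\Theta$ satisfies (i) of Theorem \ref{thm:global}, then $\delta_\Theta(\cE_n,\cR_N)\to0$ for all $N\le cn$.

(b) Suppose that $\hat\phi(k)\neq0$ for infinitely many $k$, and let $\Theta$ be as in Example \ref{ex}. Then $\liminf_n\Delta_\Theta(\cE_n,\cR_{N_n})\ge1/2$ for every sequence $N_n$. If $N_n/n\to\infty$, the same bound holds for $\delta_\Theta(\cE_n,\cR_{N_n})$.
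\end{theorem}

Under the hypotheses used in \cite{NPR} to recover $W$, part (a) turns the particles into a synthetic sample from \eqref{reg} of size $\lfloor cn\rfloor$. The guarantees in probability of \cite{NPR,CN} carry over to it. By part (b), this order of $N$ is the best possible, and information is always lost in the conversion.

\begin{remark}[Scope]
All results concern continuous observation over a fixed horizon, with $\phi$ known. We have not optimised $\kappa$ or the conditions on $\beta$. The pilot estimators minimise over finite nets, and we make no claim about their computational cost.
\end{remark}

\section{Proofs}

Basic estimates for \eqref{pde} and \eqref{ips} are collected in Lemmas \ref{lem:pde} and \ref{lem:chaos} at the end, whose proofs use nothing else in the paper. For a bounded vector field $g$ and $x\in(\T^d)^n$, define $g[x]\in\R^{nd}$ by $g[x]_i=n^{-1}\sum_{j\ne i}g(x_i-x_j)$. Thus \eqref{ips} reads $dX=K[X]\,dt+\sqrt2\,dB$.

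We use three standard facts. First, passing to a sufficient statistic gives an equivalent experiment. Second, for $W,W'\in\Theta$,
\begin{equation}\label{twopoint}
\TV(Q_W,Q_{W'})\le\TV(P_W,P_{W'})+2\delta_\Theta(\cE,\mathcal F).
\end{equation}
Third, let $Z$ be a possibly cylindrical Brownian motion with bounded adapted drift $\theta$ under $\Q$, and let $\Q'$ be the Girsanov transform of $\Q$ that changes this drift to a bounded adapted $\theta'$. Pinsker's inequality on $\mathcal F_\tau$ gives, for every stopping time $\tau\le T$,
\begin{equation}\label{girs}
\TV(\Q,\Q')\le\Q'(\tau<T)+\frac12\Big(\E_\Q\int_0^\tau|\theta_t-\theta'_t|^2dt\Big)^{1/2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:dk}: an isometric filter}

Let $V$ be the closure of the smooth gradient fields in $L^2(\T^d;\R^d)$, and let $V_\Lambda=\nabla E_\Lambda$. Let $A$ be the Fourier multiplier with symbol $a$. It maps $V$ into continuous fields. For a finite measure $\sigma$, define the operator $\Gamma(\sigma)$, on $V$ or on $V_\Lambda$, by
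\[
\langle f,\Gamma(\sigma)g\rangle=\int Af\cdot Ag\,d\sigma .
\]
The next lemma is an operator analogue of the bound of the Hellinger distance by the $\chi^2$-distance. The interpolation argument resembles that of Peyre \cite{Pe} for the Wasserstein distance.

\begin{lemma}\label{lem:sqrt}
Let $\sigma$ be a finite positive measure, and let $\nu$ be a density with $\nu\ge c_0>0$. On $V$, and on every $V_\Lambda$,
\[
\|\Gamma(\sigma)^{1/2}-\Gamma(\nu)^{1/2}\|_{\rm op}\le Cc_0^{-1/2}\|\sigma-\nu\|_a .
\]
\end{lemma}

\begin{proof}
Work on the complexification of $V_\Lambda$, with orthonormal basis $(k/|k|)e_k$. The matrix $\Xi=\Gamma(\sigma)-\Gamma(\nu)$ satisfies $|\Xi_{kl}|\le a_ka_l|\hat\sigma(k-l)-\hat\nu(k-l)|$. For $0\le x<1$ put $\Gamma_x=\Gamma(\nu)+x\Xi$, so that $\Gamma_x\ge(1-x)c_0A^2$. The derivative of $R_x=\Gamma_x^{1/2}$ solves $R_x\dot R_x+\dot R_xR_x=\Xi$. In an eigenbasis of $\Gamma_x$ with eigenvalues $\gamma_i$, its entries are therefore $\Xi_{ij}/(\sqrt{\gamma_i}+\sqrt{\gamma_j})$.

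Let $L_B(\Xi)=B\Xi+\Xi B$. As an operator for the Hilbert--Schmidt inner product, $L_B$ is increasing in $B$. Hence
\[
\|\dot R_x\|_{HS}^2\le\langle\Xi,L_{\Gamma_x}^{-1}\Xi\rangle\le\frac1{(1-x)c_0}\sum_{k,l}\frac{|\Xi_{kl}|^2}{a_k^2+a_l^2}\le\frac{\|\sigma-\nu\|_{a*a}^2}{2(1-x)c_0}.
\]
Take square roots, integrate over $x$, and use $a*a\lesssim a$. On $V$ the operators are compact. Their compressions to $V_\Lambda$, and the square roots of these, thus converge in norm as $\Lambda\uparrow\Z^d$.
\end{proof}

The necessity statements rest on the following lemma. Write $\mathrm{aff}(P,Q)=\int\sqrt{dP\,dQ}$, and recall that $\TV\ge1-\mathrm{aff}$.

\begin{lemma}\label{lem:sep}
For each $r>0$ there is $c(r)>0$ such that $\mathrm{aff}(\PP^n_W,\PP^n_{W'})\le1-c(r)$ for all $n\ge2$ and all $W,W'\in\cW_M$ with $\|K-K'\|\ge r$.
\end{lemma}

\begin{proof}
Put $h=K-K'$, $W''=(W+W')/2$ and $\Upsilon=\int_0^T|h[X_t]|^2dt$. By Girsanov's formula, the affinity equals $\E_{W''}e^{-\Upsilon/16}$.

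Under the product law $\bar\PP^n_{W''}$ of Lemma \ref{lem:chaos}, condition on $X_t^i$ and consider $\upsilon_{it}=n|h[X_t]_i|^2$. Write $\rho=\rho_{W''}(t)$. The conditional mean of $\upsilon_{it}$ is
\[
m=\tfrac{n-1}n(|h|^2*\rho)(X^i_t)+\tfrac{(n-1)(n-2)}n|h*\rho|^2(X^i_t)\ge cr^2,
\]
and its conditional second moment is $\lesssim m^2+1$. By the Paley--Zygmund inequality, $\upsilon_{it}\ge cr^2/2$ with probability at least some $q(r)>0$. So with probability at least $q/2$ this holds for a fraction at least $q/2$ of the pairs $(i,t)$, and then $\Upsilon\ge cr^2qT/4$. Lemma \ref{lem:chaos} transfers the lower bound on the probability to $\PP^n_{W''}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dk}]
We may assume that $n$ is large. By \eqref{weight} there is $\kappa_0>0$ with
\begin{equation}\label{Lambda}
\{|k|\le2n^{\kappa_0}\}\subset\Lambda\subset\{|k|\le n^{1/\kappa_0}\},\qquad\sum_k\min(a_k,\eps_n)\le n^{-\kappa_0},\qquad|\Lambda|\le\sqrt n .
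\end{equation}

\emph{Step 1: The filter.} Let $\Q_W$ be the joint law of the particles and an independent Brownian motion $B'$ in $V_\Lambda$. The family $(\Q_W)$ is equivalent to $\cE_n$. The process $Z=(X/\sqrt2,B')$ is a Brownian motion in $\R^{nd}\oplus V_\Lambda$ with drift $\theta=(K[X],0)/\sqrt2$. Given the current positions and a density $\nu\in E_\Lambda$, define maps from $V_\Lambda$ to $\R^{nd}\oplus V_\Lambda$ by
\[
Ju=\big(n^{-1/2}(u(X^i))_i,\,0\big),\qquad Sg=JAg+(0,Ag/n),\qquad I=S(S^*S)^{-1/2}\,\Gamma(\nu)^{1/2}A^{-1}.
\]
Here $S^*S=\Gamma(\mu+n^{-2}dx)$ is invertible. So $S(S^*S)^{-1/2}$ is an isometry, and $I$ is a smooth function of $(X,\nu)$. We have
\begin{equation}\label{iso}
\langle Ju,Jv\rangle=\int u\cdot v\,d\mu,\qquad\langle Iu,Iv\rangle=\int u\cdot v\,d\nu .
\end{equation}
If $\nu$ is bounded below by a fixed positive constant, Lemma \ref{lem:sqrt} gives
\begin{equation}\label{JI}
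|(J-I)u|\lesssim\big(\|\mu-\nu\|_a+1/n\big)\,\|A^{-1}u\| .
\end{equation}

By It\^o's formula, $d\langle f,\mu_t\rangle=\langle\Delta f,\mu_t\rangle dt+\sqrt{2/n}\,\langle J\nabla f,dZ_t\rangle$ for $f\in E_\Lambda$. We define $\nu$, up to the time $\zeta$, as the strong solution of
\begin{equation}\label{filter}
d\langle f,\nu_t\rangle=\langle\Delta f,\nu_t\rangle dt+\sqrt{2/n}\,\langle I\nabla f,dZ_t\rangle\quad(f\in E_\Lambda),\qquad\nu_0=P_\Lambda\mu_0 .
\end{equation}
This equation does not involve $W$. Put $u_t=K*\nu_t\in V_\Lambda$, and let $\Q'_W$ be the law under which $Z$ has the bounded drift $\theta'_t=\sqrt{n/2}\,Iu_t1_{t<\zeta}$. By \eqref{iso}, $\nu$ solves the martingale problem for \eqref{dk} under $\Q'_W$. Moreover,
\[
\log\frac{d\Q'_W}{d\Q'_0}=-\frac n2\int_0^\zeta\langle W*\nu_t,\,d\nu_t-\Delta\nu_t\,dt\rangle-\frac n4\int_0^\zeta\!\!\int|u_t|^2d\nu_t\,dt
\]
is a function of $\nu$. So $\nu$ is sufficient, and $(\Q'_W)$ is equivalent to $\cD_n$. It remains to bound $\TV(\Q_W,\Q'_W)$, for which we use \eqref{girs}.

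\emph{Step 2: The stopping time.} Write $\rho=\rho_W$ and $y_t=\sup_{k\in\Z^d}|\hat\nu_t(k)-\hat\rho_t(k)|$. Let $\tau=\zeta\wedge\inf\{t:y_t\ge C_1\eps_n\}$, with $C_1\ge1$ to be chosen. If $y_t\le C_1\eps_n$, then Lemma \ref{lem:pde}(a) gives $|\hat\nu_t(k)-\hat\rho_t(k)|\lesssim C_1\min(a_k,\eps_n)$ for all $k$. By \eqref{Lambda}, for large $n$ we then have
\begin{equation}\label{good}
c\le\nu_t\le\sum_k|\hat\nu_t(k)|\le C,\qquad|\hat\nu_t(k)|\le(C+C_1)a_k,
\end{equation}
where $c$ and $C$ do not depend on $C_1$.

Under $\Q'_W$, the martingale part $N_k$ of $\hat\nu(k)$ has bracket growing at rate at most $2\lambda_k/n$. Let $O_k(t)=\int_0^te^{-\lambda_k(t-s)}dN_k(s)$. For $j\le\lambda_kt\le j+1$, its modulus is at most that of the martingale $\int_0^te^{\lambda_ks-j}dN_k(s)$, whose bracket is at most $e^2/n$. The exponential martingale inequality, Hoeffding's inequality and a union bound over the polynomially many pairs $(j,k)$ show that, outside an event of probability $O(1/n)$,
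\[
\max_{k\in\Lambda}\Big(|\hat\mu_0(k)-\hat\phi(k)|+\sup_t|O_k(t)|\Big)\le\eps_n .
\]
For $s<\tau$, every Fourier coefficient of $\nu_sK*\nu_s-\rho_sK*\rho_s$ is bounded by $Cy_s$, by \eqref{good}. Also $2\pi|k|e^{-\lambda_kt}\le t^{-1/2}$, and $|\hat\rho_t(k)|\lesssim\eps_n$ for $k\notin\Lambda$. Duhamel's formula thus gives
\[
y_t\le C\eps_n+C\int_0^t(t-s)^{-1/2}y_s\,ds,\qquad t\le\tau .
\]
Hence $y_t\le C_2\eps_n$ on $[0,\tau]$, with $C_2\ge1$ independent of $C_1$. Taking $C_1=2C_2$ yields $\Q'_W(\tau<T)\lesssim1/n$.

\emph{Step 3: The difference of the drifts.} From now on we work under $\Q_W$, at times $t<\tau$. Put $w=a+a*|\hat K|^2$. Then $\sum_kw_k\lesssim1$, $|\hat K|^2\lesssim w$ and $a*w\lesssim w$. Define
\[
\sigma_t=P_\Lambda\mu_t-\nu_t,\qquad\gamma_t=\|\mu_t-\nu_t\|_w+\frac1n,\qquad\mathfrak e=\sum_{k\notin\Lambda}w_k+n^{-1/2},
\]
and $R=n^{-1/2}(K[X],0)-Ju$. By \eqref{good} we have $\|A^{-1}u\|\lesssim1$, so \eqref{JI} gives
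\begin{equation}\label{drift}
|(J-I)u|\lesssim\gamma,\qquad|\theta-\theta'|^2=\tfrac n2|R+(J-I)u|^2\lesssim n(\gamma^2+|R|^2).
\end{equation}
We claim that for all $t\le T$,
\begin{equation}\label{claim}
\E\int_0^{t\wedge\tau}(\gamma_s^2+|R_s|^2)\,ds\lesssim\E\int_0^{t\wedge\tau}\|\sigma_s\|_w^2\,ds+\frac{\mathfrak e}n .
\end{equation}
For $k\notin\Lambda$, Lemma \ref{lem:pde}(a) and \eqref{Lambda} give $\int_0^T|\hat\rho_t(k)|^2dt\lesssim\eps_n^2|k|^{-2}\lesssim1/n$. By Lemma \ref{lem:chaos}, the same bound holds for $\E\int_0^T|\hat\mu_t(k)|^2dt$. This proves the claim for $\gamma$.

For $R$, put $K_\Lambda=P_\Lambda K$ and $v=K_\Lambda*(\mu-\nu)$. Then
\[
R=n^{-1/2}\Big(\big((K-K_\Lambda)[X]_i-K_\Lambda(0)/n\big)_i,\,0\Big)+Jv .
\]
We have $\|K_\Lambda\|_\infty^2\le M^2|\Lambda|\le M^2\sqrt n$. By Lemma \ref{lem:chaos}, the first term therefore contributes at most a constant times
\[
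\|(K-K_\Lambda)*\rho\|_\cX^2+\big(\|K-K_\Lambda\|^2+n^{-1/2}\big)/n\lesssim\mathfrak e/n .
\]
If $\max_{k\in\Lambda}|\hat\mu_s(k)-\hat\rho_s(k)|\le\eps_n$, then $\|A^{-1}v\|\lesssim1$, and $|Jv|\lesssim\|v\|+\gamma\lesssim\gamma$ by \eqref{iso} and \eqref{JI}. For each $s$ the opposite event has probability $O(n^{-2})$, and on it we use $|R|\le2M$. This proves \eqref{claim}.

\emph{Step 4: An energy estimate.} Extend $J$, $I$ and the pairing complex linearly. For $k\in\Lambda\setminus\{0\}$ put $v_k=\lambda_k^{-1/2}\nabla e_{-k}$, so that $|Jv_k|=|Iv_k|=1$. Subtracting \eqref{filter} from the equation for $\mu$ gives
\[
d\hat\sigma_t(k)=-\lambda_k\hat\sigma_t(k)\,dt+\sqrt{\lambda_k}\,F_k\,dt+\sqrt{2\lambda_k/n}\,\langle(J-I)v_k,\,dZ_t-\theta_tdt\rangle,
\]
where, by \eqref{iso},
\[
F_k=\langle(J-I)v_k,Ju+R\rangle=\int v_k\cdot u\,d(\mu-\nu)-\langle Iv_k,(J-I)u\rangle+\langle(J-I)v_k,R\rangle .
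\]
The squared modulus of the integral is at most $\|A^{-1}u\|^2\sum_la_l^2|\hat\mu(k-l)-\hat\nu(k-l)|^2$. Using $a*w\lesssim w$ and \eqref{drift}, we obtain $\sum_kw_k|F_k|^2\lesssim\gamma^2+|R|^2$. Since $a_k\ge\eps_n$ on $\Lambda$, \eqref{JI} also gives
\[
\frac1n\sum_kw_k|(J-I)v_k|^2\lesssim\frac{\gamma^2}{n\eps_n^2}=\frac{\gamma^2}{(\log n)^2}.
\]
Apply It\^o's formula to $H_t=\sum_{k\ne0}w_k|\hat\sigma_t(k)|^2/\lambda_k$, which vanishes at $t=0$. For any $0<x<1$,
\[
\E H_{t\wedge\tau}+2\,\E\int_0^{t\wedge\tau}\|\sigma_s\|_w^2ds\le\E\int_0^{t\wedge\tau}\Big[\frac{H_s}x+C\big(x+(\log n)^{-2}\big)(\gamma_s^2+|R_s|^2)\Big]ds .
\]
Insert \eqref{claim}, and fix $x$ so small that the term in $\|\sigma_s\|_w^2$ can be absorbed for large $n$. Gronwall's inequality then gives $\E\int_0^\tau\|\sigma_s\|_w^2ds\lesssim\mathfrak e/n$. By \eqref{claim}, \eqref{drift}, \eqref{girs} and Step 2, $\TV(\Q_W,\Q'_W)\lesssim\sqrt{\mathfrak e}$. Finally, with $L=n^{\kappa_0}$,
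\[
\sum_{k\notin\Lambda}w_k\le\sum_{|k|>2L}w_k\lesssim\sum_{|k|>L}\big(a_k+|\hat K(k)|^2\big)\lesssim L^{-\eta}+\|(\Id-P_L)K\|^2 .
\]
This proves the stated bound, which tends to zero on relatively compact sets.

\emph{Step 5: Necessity.} Suppose $\Theta$ is not relatively compact. Then it contains an $r$-separated sequence $W_j$, for some $r>0$, and we may assume that $K_j$ converges weakly in $L^2$. The fields $h_j=K_j-K_{j+1}$ satisfy
\begin{equation}\label{weak}
\|h_j\|\ge r,\qquad\hat h_j(k)\to0\ \text{ for every }k .
\end{equation}
For fixed $n$, \eqref{girs} gives $\TV(\Q'_{W_j},\Q'_{W_{j+1}})\lesssim\sqrt n\sum_{k\in\Lambda}|\hat h_j(k)|\to0$. By Lemma \ref{lem:sep} and \eqref{twopoint}, $\Delta_\Theta(\cE_n,\cD_n)\ge c(r)/2$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:local} and \ref{thm:global}: Gaussian approximation and splitting}

In this subsection $\Gamma$ acts on $V$. Fix $W_0$, write $h=K-K_0$, and put
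\[
g_W(t)=A^{-1}\big(h*\rho_W(t)\big)\in V,\qquad\Phi_W(t)=\Gamma(\rho_W(t))^{1/2}g_W(t).
\]
By Lemma \ref{lem:pde}(a), $\|g_W(t)\|\lesssim\|h\|$. Let $\tilde\cG_n(W_0)$ be the Gaussian shift in which one observes a cylindrical Brownian motion on $V$ with the deterministic drift $\sqrt{n/2}\,\Phi_W(t)$.

\begin{lemma}\label{lem:gauss}
For all $n\ge2$ and $\Theta\subset\cW_M$, we have $\Delta_\Theta(\cE_n,\tilde\cG_n(W_0))\lesssim\sup_{W\in\Theta}\|K-K_0\|+n^{-1/2}$.
\end{lemma}

\begin{proof}
Define $S_t:V\to\R^{nd}$ by $S_tg=n^{-1/2}((Ag)(X^i_t))_i$, so that $S_t^*S_t=\Gamma(\mu_t)$. The partial isometry $U_t$ in the polar decomposition $S_t=U_t\Gamma(\mu_t)^{1/2}$ is a measurable function of $X_t$. The map $\tilde U_t=(U_t,\Id-U_t^*U_t)$ is an isometry from $V$ into $\R^{nd}\oplus V$, and $\tilde U_t\Gamma(\mu_t)^{1/2}=(S_t,0)$.

Let $\Q_W$ be the joint law of the particles and an independent cylindrical Brownian motion $B'$ on $V$. Under it, $Z=(X/\sqrt2,B')$ has drift $\theta^W=(K[X],0)/\sqrt2$. Let $\Q'_W$ be the law under which the drift is $\theta^{W_0}+\sqrt{n/2}\,\tilde U\Phi_W$. By L\'evy's characterisation, the process
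\[
Y_t=\int_0^t\tilde U_s^*\,(dZ_s-\theta^{W_0}_sds)
\]
has under $\Q'_W$ exactly the law of the observation in $\tilde\cG_n(W_0)$. It is sufficient, because $\log(d\Q'_W/d\Q_{W_0})=\sqrt{n/2}\int\langle\Phi_W,dY\rangle-\frac n4\int\|\Phi_W\|^2dt$.

The squared difference between the drifts under $\Q_W$ and $\Q'_W$ is at most
\[
\sum_i\big|h[X_t]_i-(h*\rho_W(t))(X^i_t)\big|^2+n\,\big\|\Gamma(\mu_t)^{1/2}-\Gamma(\rho_W(t))^{1/2}\big\|_{\rm op}^2\,\|g_W(t)\|^2 .
\]
By Lemmas \ref{lem:sqrt} and \ref{lem:chaos} and the summability of $a$, its $\Q_W$-expectation is $\lesssim\|h\|^2+1/n$. Now apply \eqref{girs} with $\tau=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\Phi^0_W=\Gamma(\rho_0)^{1/2}A^{-1}(h*\rho_0)$. These means have the same mutual distances as those in \eqref{gwn}, so the Gaussian shift with drift $\sqrt{n/2}\,\Phi^0_W$ is equivalent to $\cG_n(W_0)$. By Lemma \ref{lem:sqrt},
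\[
\int_0^T\|\Phi_W-\Phi_W^0\|^2dt\lesssim\|h\|^2\int_0^T\|\rho_W-\rho_0\|_a^2\,dt+\|h*(\rho_W-\rho_0)\|_\cX^2\lesssim\|h\|^2\|\rho_W-\rho_0\|_*^2 .
\]
Combine this with \eqref{girs} and Lemma \ref{lem:gauss}.
\end{proof}

\begin{lemma}\label{lem:est}
If $\Theta$ is compact, there are estimators $\bar W_n$, each taking finitely many values in $\Theta$, such that
\[
\lim_{R\to\infty}\sup_{n\ge2}\sup_{W\in\Theta}\PP^n_W\big(\|\rho_{\bar W_n}-\rho_W\|_*>R/\sqrt n\big)=0 .
\]
\end{lemma}

\begin{proof}
Let $\Lambda'=\{k:a_k\ge n^{-1/2}\}$, so that $|\Lambda'|\lesssim\sqrt n$. Let $\bar W_n$ minimise $\|P_{\Lambda'}\mu-\rho_{W'}\|_*$ over a finite set of $W'\in\Theta$ whose densities form an $n^{-1/2}$-net for $\|\cdot\|_*$. Such a net exists by Lemma \ref{lem:pde}(b). It suffices to prove the stated bound for $\|P_{\Lambda'}\mu-\rho_W\|_*$. Frequencies outside $\Lambda'$ contribute $O(n^{-1/2})$, and by Lemma \ref{lem:chaos} we may work under the product law.

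For $k\ne0$, It\^o's formula gives $|\bar\E\,e_k(X^i_t-X^i_s)|\le e^{-\lambda_k|t-s|}+M/(2\pi|k|)$. So the independent, bounded random elements $e_{-k}(X^i_\cdot)$ of $L^2[0,T]$ have weak variance $\lesssim1/|k|$. Talagrand's inequality \cite[Thm.~3.3.9]{GN} states that the norm of a sum of $n$ centred i.i.d.\ vectors, bounded by $b$ and with weak variance $\varsigma^2$, exceeds a universal multiple of its mean plus $\varsigma\sqrt{nx}+bx$ with probability at most $e^{-x}$. Here the mean is at most $\sqrt{nT}$. Taking $x=R\min(|k|,\sqrt n)$ with $R\ge1$ gives
\[
\bar\PP^n_W\big(\|\hat\mu_\cdot(k)-\hat\rho_W(\cdot,k)\|_{L^2[0,T]}>CR/\sqrt n\big)\le e^{-R|k|}+e^{-R\sqrt n}.
\]
The sum of these bounds over $k\in\Lambda'\setminus\{0\}$ is $\lesssim e^{-R/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
\emph{(i) implies (ii).} The map $W\mapsto\rho_W$ is a continuous injection of a compact set. So there is a nondecreasing $\omega$ with $\omega(0+)=0$ and $\|K-K'\|\le\omega(\|\rho_W-\rho_{W'}\|_*)$ on $\Theta$. Now apply Lemma \ref{lem:est}.

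\emph{(i) implies (iii).} We localise with a randomised pilot, in the spirit of Le Cam \cite{LC}. Fix $r>0$ and an $r/2$-net $W_1,\dots,W_q$ of $\Theta$. The probabilities $\chi_j(W)\propto(r-\|K-K_j\|)_+$ are uniformly continuous on $\Theta$. Let $\cL$ be the experiment of observing a label $j$ with law $\chi(W)$.

Given the particles, draw a label from $\chi(\bar W_n)$. The joint law is within $\E_W\sum_j|\chi_j(\bar W_n)-\chi_j(W)|$ of the product law. Hence
\begin{equation}\label{label}
\Delta_\Theta(\cE_n,\cL\otimes\cE_n)\to0 .
\end{equation}
The label $j$ can occur only if $\|K-K_j\|\le r$. Applying Lemma \ref{lem:gauss} separately for each $j$ gives
\begin{align*}
\Delta_\Theta\big(\cE_{m+n},\,\cL\ltimes\tilde\cG_{m+n}(W_j)\big)&\le Cr+o(1),\\
\Delta_\Theta\big(\cE_m\otimes\cE_n,\,\cL\ltimes(\tilde\cG_m(W_j)\otimes\tilde\cG_n(W_j))\big)&\le Cr+o(1).
\end{align*}
The Gaussian shifts $\tilde\cG_m(W_j)\otimes\tilde\cG_n(W_j)$ and $\tilde\cG_{m+n}(W_j)$ are exactly equivalent. Letting $r\to0$ proves (iii).

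\emph{(i) implies \eqref{twostage}.} Choose $R_m\to\infty$ so slowly that $r_m=R_m\,\omega(R_m/\sqrt m)\to0$. For each value $W_0$ of $\bar W_m$, apply Theorem \ref{thm:local} to the set $\{W\in\Theta:\|\rho_W-\rho_0\|_*\le R_m/\sqrt m\}$. Together with Lemma \ref{lem:est}, this gives
\[
\Delta_\Theta\big(\cE_m\otimes\cE_n,\,\cE_m\ltimes\cG_n(\bar W_m)\big)\lesssim r_m\big(1+\sqrt{n/m}\big)+o(1).
\]
Now use (iii).

\emph{Each of (ii) and (iii) implies (i).} Let $\alpha_n(r)$ be the supremum of $\mathrm{aff}(\PP^n_W,\PP^n_{W'})$ over the $r$-separated pairs in $\Theta$. Clearly (ii) implies $\alpha_n(r)\to0$. Affinities multiply under products, do not decrease under Markov kernels, and are uniformly continuous in total variation. So (iii) gives $\alpha_n\le\alpha_{\lfloor n/2\rfloor}\alpha_{\lceil n/2\rceil}+o(1)$. Since $\limsup_n\alpha_n(r)<1$ by Lemma \ref{lem:sep}, we again get $\alpha_n(r)\to0$.

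On the other hand, for $h=K-K'$, Lemma \ref{lem:chaos} bounds the relative entropy by
\[
\mathrm{KL}(\PP^n_W|\PP^n_{W'})=\frac14\E_W\int_0^T|h[X_t]|^2dt\lesssim1+n\|h*\rho_W\|_\cX^2 .
\]
If injectivity fails, the last term vanishes for some fixed pair $W\ne W'$, by Lemma \ref{lem:pde}(c). If compactness fails, then for each $n$ it tends to zero along the pairs in \eqref{weak}, because $\|h_j*\rho_{W_j}\|^2_\cX\lesssim\sum_ka_k^2|\hat h_j(k)|^2$. As $\mathrm{aff}\ge e^{-\mathrm{KL}/2}$, in both cases $\inf_n\alpha_n(r)>0$ for some $r>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}: simulating regression data}

\begin{proof}[Proof of part (a)]
Since observations can be discarded, we may assume that $n$ is large and $N\ge\sqrt n$. Put $s=\beta+1>d$ and $L=N^{1/(s+d)}$. Then $NL^{-2s}$ and $L^{2d}/N$ are negative powers of $N$. Let $h=K-K_0$ and $u_W=h*\rho_W$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:pde}(a),
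\begin{equation}\label{tail}
\int_0^T\|(\Id-P_\ell)u_W\|_\infty^2\,dt\lesssim\|(\Id-P_\ell)\rho_W\|_\cX^2\lesssim\ell^{-2s},\qquad\ell\ge1 .
\end{equation}

\emph{Step 1: The velocity field in white noise.} Let $\varsigma^2=1/(C_3N)$, with $C_3$ fixed in Step 3. Define $J_t:V_L\to\R^{nd}$ by $J_tv=n^{-1/2}(v(X^i_t))_i$. For $v\in V_L$,
\[
\Big|\int|v|^2\,d(\mu_t-\rho_W(t))\Big|\lesssim L^d\|v\|^2\max_{|k|\le2L}|\hat\mu_t(k)-\hat\rho_W(t,k)| .
\]
Since $L^d\eps_n\to0$, Lemma \ref{lem:chaos} shows that $J_t^*J_t\ge c_0\Id$ with probability $1-O(n^{-2})$, for a constant $c_0>0$. Put $J_t^+=(J_t^*J_t)^{-1}J_t^*$ on this event, and $J_t^+=0$ otherwise. If $N\le cn$ with $c=c_0/(2C_3)$, we can use an independent $\xi'$ to form
\[
dY_t=n^{-1/2}J_t^+\big(dX_t-K_0[X_t]dt\big)+\big(\varsigma^2\Id-\tfrac2nJ_t^+J_t^{+*}\big)^{1/2}d\xi'_t .
\]
The martingale part of $Y$ is $\varsigma$ times a cylindrical Brownian motion. When $J_t^+\ne0$, its drift differs from $u_W$ by $J_t^+(n^{-1/2}h[X_t]-J_tP_Lu_W)-(\Id-P_L)u_W$. By Lemma \ref{lem:chaos}, \eqref{tail} and \eqref{girs}, the law of $Y$ is within
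\[
C\big(N\|h\|^2/n+NL^{-2s}+1/n\big)^{1/2}
\]
of that of $dY=u_W\,dt+\varsigma\,d\xi$. We may thus suppose that the latter is observed. Adding and subtracting independent noise, we split it into independent copies $Y^{(1)},Y^{(2)}$ with noise variance $2\varsigma^2$.

\emph{Step 2: Linearisation.} By Lemma \ref{lem:pde},
\[
\|u_W-u_{W'}\|_\cX\lesssim\|(K-K')*\rho_{W'}\|_\cX\lesssim\|K-K'\|_{H^{-s}} .
\]
Put $\ell=N^{1/(2s+d)}$. By the entropy bound for Sobolev balls, $\{u_W:W\in\cW_M\}$ has an $\ell^{-s}$-net of log-cardinality $\lesssim\ell^d=N\ell^{-2s}$. Let $\tilde W$ be the least squares estimator over this net, based on $Y^{(1)}$. A union bound shows that $v=u_W-u_{\tilde W}$ satisfies $\|v\|_\cX\lesssim\ell^{-s}$ with probability at least $1-e^{-\ell^d}$. We condition on such a value of $\tilde W$, and write $\tilde\rho=\rho_{\tilde W}$.

The difference $z=\rho_W-\tilde\rho$ solves $\partial_tz=\Delta z-\nabla\cdot(zK*\rho_W+\tilde\rho K_0*z+\tilde\rho v)$. So $\sup_t\|z_t\|\lesssim\ell^{-s}$ by Lemma \ref{lem:pde}(b). Let $\mathcal SF$ be the solution of \eqref{lin} with $b=\tilde K*\tilde\rho$ and $g=\tilde\rho$. The linear operator $\mathcal S$ is known to the statistician, and
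\[
z=\mathcal S(\tilde\rho v)+\mathcal Sq,\qquad q=z\,(K_0*z+v).
\]
By \eqref{tail}, $\int_0^T\|v\|_\infty^2dt\lesssim\ell^{d-2s}$. Therefore $N\|\mathcal Sq\|_\cX^2\lesssim N\ell^{d-4s}=\ell^{2d-2s}$, a negative power of $N$.

\emph{Step 3: Sampling.} Draw the design points $(t_i,x_i)$. Let $\Psi_i\in L^2(\cX;\R^d)$ represent the functional $f\mapsto(P_L\mathcal S(\tilde\rho f))(t_i,x_i)$. By Lemma \ref{lem:pde}(b), $\|\Psi_i\|_\cX^2\lesssim L^d$ and $\|\E\Psi_i\otimes\Psi_i\|_{\rm op}\le C_4$, where $C_4$ does not depend on $C_3$. Chebyshev's inequality in Hilbert--Schmidt norm shows that the Gram matrix $G=(\langle\Psi_i,\Psi_j\rangle)$ has norm at most $(C_4+1)N$, with probability $1-O(L^{2d}/N)$.

Take $C_3=2(C_4+1)$. On the last event we can draw $\eps'\sim N(0,\Id-2\varsigma^2G)$ and output
\[
Y_i=(P_L\tilde\rho)(t_i,x_i)+\int_0^T\big\langle\Psi_i(t),\,dY^{(2)}_t-u_{\tilde W}(t)\,dt\big\rangle+\eps'_i .
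\]
Given the design, these variables are independent and Gaussian, with unit variance and means $P_L(\rho_W-\mathcal Sq)(t_i,x_i)$. Their relative entropy with respect to \eqref{reg}, averaged over the design, is $\lesssim NL^{-2s}+N\|\mathcal Sq\|_\cX^2$. This proves \eqref{regbound}.

Under (i), we first generate the label in \eqref{label} and then apply \eqref{regbound} with $W_0=W_j$. The deficiency is at most $Cr+o(1)$, for every $r>0$.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $\rho=e^{t\Delta}\phi$ be the density for $W=0$. For $k\ne0$ with $\hat\phi(k)\ne0$, let $H_k$ be a multiple of $\cos(2\pi k\cdot x)$ such that $u_k=\nabla H_k*\rho$ satisfies $\|\sqrt\rho\,u_k\|_\cX^2=2$. Let $z_k$ solve $\partial_tz_k=\Delta z_k+\nabla\cdot(\rho u_k)$ with $z_k(0)=0$. Testing the source term against $H_k*\rho$ shows that $z_k\ne0$. The fields $\rho u_k$ tend weakly to zero as $|k|\to\infty$, and the solution operator is compact on $L^2(\cX)$. Hence $\|z_k\|_\cX\to0$.

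Fix $k$ and $y>0$. For large $n$, both $0$ and $W_n=yH_k/\sqrt n$ lie in $\Theta$. Lemma \ref{lem:pde}(b) gives $\rho_{W_n}-\rho=yz_k/\sqrt n+O(1/n)$ in $L^2(\cX)$. By Theorem \ref{thm:local},
\[
\TV(\PP^n_0,\PP^n_{W_n})\to\TV\big(N(0,1),N(y,1)\big).
\]
In $\cR_N$, the affinity of the two laws is $\big(T^{-1}\int_\cX e^{-(\rho_{W_n}-\rho)^2/8}\big)^N$. As the densities are bounded, minus its logarithm is of exact order $(N/n)y^2\|z_k\|_\cX^2$ for large $n$.

If $N_n/n\to\infty$, the two regression laws separate for every $y$. Letting $y\to0$ in \eqref{twopoint} gives $\liminf\delta_\Theta(\cE_n,\cR_{N_n})\ge1/2$. If $N_n=O(n)$, we take first $y$ and then $|k|$ large, and \eqref{twopoint} gives $\liminf\delta_\Theta(\cR_{N_n},\cE_n)\ge1/2$. The general case follows by passing to subsequences.
\end{proof}

\subsection{Properties of the McKean--Vlasov equation and the particle system}

For bounded $K$, equation \eqref{pde} has a unique bounded mild solution. It consists of the marginal densities of the diffusion $dX=K*\rho_W(t,X)\,dt+\sqrt2\,dB$ started from $\phi$; see \cite{La} for well-posedness with bounded measurable interactions. Let $\bar\PP^n_W$ be the law of $n$ independent copies of this diffusion.

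\begin{lemma}\label{lem:pde}
The following hold uniformly in $W,W',W_0\in\cW_M$.
\begin{itemize}
\item[(a)] $c\le\rho_W\le C$, $\ \int_0^T\|\rho_W(t)\|_{H^{\beta+1}}^2dt\le C$, and $|\hat\rho_W(t,k)|\lesssim a_k\big(e^{-\lambda_kt}+(1+|k|)^{-1}\big)$. Under $\PP^n_W$, each $X^i_t$ has a density bounded by $C$.
\item[(b)] If $b$ and $g$ are bounded by a fixed constant, the solution of
\begin{equation}\label{lin}
\partial_tz=\Delta z-\nabla\cdot(zb+gK_0*z+F),\qquad z(0)=0,
\end{equation}
satisfies $\sup_t\|z_t\|\lesssim\|F\|_\cX$. In particular, $\sup_t\|\rho_W-\rho_{W'}\|\lesssim\|(K-K')*\rho_{W'}\|_\cX$.
\item[(c)] $\rho_W=\rho_{W'}$ if and only if $(K-K')*\rho_W=0$ on $\cX$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $G_t$ be the heat kernel. Let $f_t$ be the law at time $t$ of a process started from $\phi$, with noise $\sqrt2\,dB$ and adapted drift bounded by $M$. It\^o's formula and the bound $|\nabla G_t|\lesssim t^{-1/2}G_{2t}$ give
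\[
f_t\le\|\phi\|_\infty+C\int_0^t(t-s)^{-1/2}G_{2(t-s)}*f_s\,ds .
\]
Iterating yields $f_t\le C$. This applies both to $\rho=\rho_W$ and to the law of $X^i_t$.

Convolution with $K$ is bounded on H\"older and Sobolev spaces. By the usual product estimates, the norm of $\rho K*\rho$ in $C^r$ or $H^\beta$ is therefore at most a constant times that of $\rho$. The energy estimate in $H^\beta$ now gives the second bound. Duhamel's formula on $[t/2,t]$ gains half a derivative each time it is applied, and gives $\|\rho_t\|_{C^r}\le C_rt^{-r/2}$ for all $r\in\mathbb N$. In particular $\|\nabla\cdot K*\rho_t\|_\infty\lesssim t^{-1/2}$ is integrable, and the minimum principle gives $\rho\ge c$.

In Fourier variables,
\[
\hat\rho_t(k)=e^{-\lambda_kt}\hat\phi(k)-2\pi i\int_0^te^{-\lambda_k(t-s)}\sum_lk\cdot\hat K(l)\,\hat\rho_s(l)\hat\rho_s(k-l)\,ds .
\]
Since $a*a\lesssim a$, a contraction argument in the norm $\sup_{t,k}|\hat\rho_t(k)|/a_k$ gives $|\hat\rho_t(k)|\lesssim a_k$ on an interval $[0,t_0]$, with $t_0$ independent of $W$. For $t\ge t_0$, the same bound follows from the $C^r$-estimates and $a_k\gtrsim(1+|k|)^{-p}$. Inserting it into the last display gives the third bound.

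(b) Multiply \eqref{lin} by $z$, integrate by parts, and use the inequalities of Young and Gronwall. The difference $\rho_W-\rho_{W'}$ solves \eqref{lin} with $b=K*\rho_W$, $g=\rho_{W'}$, $K_0=K$ and $F=\rho_{W'}(K-K')*\rho_{W'}$.

(c) One direction follows from (b). If $\rho_W=\rho_{W'}=\rho$, then $\nabla\cdot(\rho\,(K-K')*\rho)=0$. Test this against $(W-W')*\rho$ and use $\rho>0$.
\end{proof}

Bounds like the first inequality of the next lemma appear in \cite{DH22}. Our proof uses the entropy method for bounded forces, as in \cite{JW,La}.

\begin{lemma}\label{lem:chaos}
There is $\vartheta>0$ such that for all $n\ge2$, $W\in\cW_M$ and events $\mathsf A$,
\[
\PP^n_W(\mathsf A)\le C\,\bar\PP^n_W(\mathsf A)^\vartheta,\qquad\bar\PP^n_W(\mathsf A)\le C\,\PP^n_W(\mathsf A)^\vartheta .
\]
Under $\PP^n_W$, with $\rho=\rho_W$, we have for all $t$, $k$ and bounded $g$,
\begin{gather*}
\E|\hat\mu_t(k)-\hat\rho_t(k)|^2\lesssim1/n,\qquad\PP\big(|\hat\mu_t(k)-\hat\rho_t(k)|>\eps_n\big)\lesssim e^{-c(\log n)^2},\\
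\E\sum_i\big|g[X_t]_i-(g*\rho_t)(X^i_t)\big|^2\lesssim\|g\|^2+\|g\|_\infty^2/n,\qquad\E\int|g|^2d\mu_t\lesssim\|g\|^2 .
\end{gather*}
\end{lemma}

\begin{proof}
We drop the indices $n$ and $W$. Let $\Upsilon_t=\frac12\sum_i|K[X_t]_i-(K*\rho_t)(X^i_t)|^2$. Hoeffding's inequality, conditionally on $X^i_t$, and Jensen's inequality over $i$ give $\bar\E e^{c\Upsilon_t}\le2$. The density of $\PP$ with respect to $\bar\PP$ on $\mathcal F_t$ is
\[
D_t=\exp\Big(\bar m_t-\frac12\int_0^t\Upsilon_sds\Big)=\exp\Big(m_t+\frac12\int_0^t\Upsilon_sds\Big),
\]
where $\bar m$ and $m$ are martingales under $\bar\PP$ and $\PP$ respectively, both with bracket $\int_0^t\Upsilon_sds$. By the Cauchy--Schwarz inequality, $\bar\E D_T^{-x}\le\big(\bar\E\exp((2x^2+x)\int_0^T\Upsilon_sds)\big)^{1/2}\le C$ for small $x>0$. The second inequality of the lemma follows from this by H\"older's inequality.

For the first, let $\Q=\PP(\cdot|\mathsf A)$ and $b=-\log\PP(\mathsf A)$. Let $H_t<\infty$ be the entropy of $\Q$ relative to $\bar\PP$ on $\mathcal F_t$. The Donsker--Varadhan inequality gives $\E_\Q[m_t-\frac12\int_0^t\Upsilon_sds]\le b$ and $c\,\E_\Q\Upsilon_s\le H_s+\log2$. Hence
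\[
H_t\le b+\E_\Q\log D_t\le2b+c^{-1}\int_0^t(H_s+\log2)\,ds .
\]
So $H_T\lesssim1+b$. Since $\Q(\mathsf A)=1$, we also have $H_T\ge-\log\bar\PP(\mathsf A)$, and the first inequality follows.

By Markov's inequality, it implies $\|F\|_{L^2(\PP)}\lesssim\|F\|_{L^{4/\vartheta}(\bar\PP)}$ for every random variable $F$. The next three bounds thus reduce to the inequalities of Hoeffding and Bernstein for independent variables, applied conditionally on $X^i_t$ in the third case, where we also use $\rho\le C$. The last bound follows from Lemma \ref{lem:pde}(a).
\end{proof}

\end{document}
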